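\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand\Var{\operatorname{Var}}
\newcommand\Capa{\operatorname{Cap}}
\newcommand\diam{\operatorname{diam}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\dd{\mathrm{d}}

\begin{document}
\title{Short proofs of two limit theorems for the capacity of the\\ random walk range on $\ZZ^3$ and $\ZZ^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Chang's two theorems on the capacity of the range of a simple random walk: concentration around the mean on $\ZZ^4$, and the Brownian scaling limit on $\ZZ^3$. Both proofs work with the occupation measure of a single path and need no estimate of intersection probabilities. On $\ZZ^4$, the asymptotic value $\frac{\pi^2}{8}\frac{n}{\log n}$ of the mean, which earlier proofs take as an input, comes out of the same argument.
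\end{abstract}

\section{Introduction}
Consider a simple random walk (SRW) $(X_n)_{n\ge0}$ on $\ZZ^d$, $d\in\{3,4\}$, and its range $X[0,n]=\{X_0,\dots,X_n\}$. For a finite set $F\subset\ZZ^d$, put
\[
 e_F(x)=\PP^x[X_k\notin F\text{ for all }k\ge1],\qquad \Capa(F)=\sum_{x\in F}e_F(x).
\]
Answering two questions of Asselah, Schapira and Sousi \cite[Section~6]{ASSd}, Chang \cite{Chang} determined the first order behaviour of $\Capa(X[0,n])$ in both dimensions. The purpose of this note is to prove these results more simply. The first one is a law of large numbers.

\begin{theorem}\label{thm:4}
Let $d=4$. Then $\frac{\log n}{n}\Capa(X[0,n])\to\frac{\pi^2}{8}$ in $L^2$. In particular,
\[
 \frac{\Var(\Capa(X[0,n]))}{\EE[\Capa(X[0,n])]^2}\longrightarrow0,
\]
and $\Capa(X[0,n])/\EE[\Capa(X[0,n])]\to1$ in probability.
\end{theorem}

For the second one, let $(M_t)_{t\ge0}$ be a standard Brownian motion in $\RR^3$, with Green function $g(x)=1/(2\pi|x|)$. The energy of a measure $\mu$ and the capacity of a compact set $F\subset\RR^3$ are defined by
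\[
 \mathcal E(\mu)=\iint g(x-y)\,\mu(\dd x)\mu(\dd y),\qquad \Capa_{BM}(F)^{-1}=\inf_\mu\mathcal E(\mu),
\]
where the infimum runs over the probability measures on $F$.

\begin{theorem}\label{thm:3}
Let $d=3$. Then $\Capa(X[0,n])/\sqrt n\to\frac{1}{3\sqrt3}\Capa_{BM}(M[0,1])$ in distribution.
\end{theorem}

The proofs known to us rest on the theory of intersections of random walks. For $d=4$, they start from the asymptotics of the mean \cite[Corollary~1.4]{ASSd}, which is deduced from Lawler's sharp two-sided non-intersection estimate \cite{Lawler}. Chang then bounds the second moment by means of three independent walks. Asselah, Schapira and Sousi \cite{ASS4} instead estimate the cross terms in a decomposition of the capacity; this also gives a strong law and a fluctuation theorem, which we do not recover. For $d=3$, Chang combines a quantitative coupling with Lawler's estimate \cite{LawlerCut} that a walk started anywhere near the range hits it with high probability. Estimates of this type also underlie the analogous theorems of Bai and Hu \cite{BH} for branching random walk and of Markering \cite{Markering} for loop-erased walk.

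Our arguments run as follows. For $d=4$, the energy of the occupation measure gives the sharp lower bound on the mean. A matching upper bound in $L^2$ follows if the potential of this measure is large at almost all points of the range. We get this from one supermartingale, built from the function $K+|x|^\theta$ (Lemma~\ref{lem:tail}). For $d=3$, we show that the infimum defining $\Capa_{BM}(M[0,1])$ may be restricted to occupation measures with bounded weights (Lemma~\ref{lem:dense}). The same weights can be put on the random walk, so Donsker's theorem, with no rate, is enough.

Several ingredients are borrowed. Relating escape probabilities to the concentration of Green function sums along the path is Lawler's idea \cite[Chapter~3]{Lawler}; see Bai and Wan \cite{BW} for a version on trees. The pathwise inequality \eqref{eq:upper} is essentially in Dembo and Okada \cite[Section~2]{DO}. Lower bounds through occupation energy are classical, see for instance \cite{PPS} and \cite[Lemma~3.3]{Vogel}. Powers of $|x|$ are standard Lyapunov functions, and our use of them is a multiplicative form of the fact, used in \cite[Section~2.4]{LSW}, that the discrete Laplacian of $\frac{8}{\pi^2}\log|x|$ is asymptotic to the Green function of $\ZZ^4$. Skorokhod's representation is used in \cite{BH} as it is here, and the sum over scales in Lemma~\ref{lem:dense} is in the spirit of Wiener's test. What we add is that Lemmas~\ref{lem:tail} and~\ref{lem:dense} can replace all the intersection estimates.

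\paragraph{Organization of the paper}
Section~\ref{sec:notation} lists the notation and the textbook facts that we use. Sections~\ref{sec:4} and~\ref{sec:3} contain the proofs of Theorems~\ref{thm:4} and~\ref{thm:3}, and can be read independently.

\section{Notation and standard facts}\label{sec:notation}
Walks and Brownian motions start at $0$ unless stated otherwise, and $|\cdot|$ is the Euclidean norm. The constants $c,C\in(0,\infty)$ may change from line to line and may depend on fixed parameters, but not on $n$ or $k$.
\begin{itemize}
\item Green function: $G(x)=\sum_{k\ge0}\PP[X_k=x]$ is positive and even, and by \cite[Theorem~4.3.1]{LL}, as $|x|\to\infty$,
\begin{equation}\label{eq:green}
 G(x)\sim\frac{3}{2\pi|x|}\quad(d=3),\qquad G(x)\sim\frac{2}{\pi^2|x|^2}\quad(d=4).
\end{equation}
\item Local limit theorem \cite[Section~1.2]{Lawler}: we have $\PP[X_{2k}=0]\sim2(\frac{d}{4\pi k})^{d/2}$ and $\sup_x\PP[X_k=x]\le C(1+k)^{-d/2}$. Using the last bound for $|x|\le\sqrt{1+k}$, we get, for fixed $0<p<d$,
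\begin{equation}\label{eq:moment}
 \EE[(1+|X_k|)^{-p}]\le(1+k)^{-p/2}+\frac{C}{(1+k)^{d/2}}\sum_{|x|\le\sqrt{1+k}}(1+|x|)^{-p}\le C(1+k)^{-p/2}.
\end{equation}
\item Last exit formula: splitting according to the last visit to a finite set $F$ gives
\begin{equation}\label{eq:last}
 \sum_{y\in F}G(y-x)e_F(y)=1,\qquad x\in F.
\end{equation}
\item Energy: the kernels $G$ and $g$ are positive definite, so their mutual energies obey the Cauchy--Schwarz inequality. By \eqref{eq:last}, a probability measure on $F$ has mutual energy $1$ with $e_F$, and $e_F$ has energy $\Capa(F)$. Hence
\begin{equation}\label{eq:var}
 \Capa(F)^{-1}=\min_\mu\sum_{x,y\in F}G(x-y)\mu(x)\mu(y),
\end{equation}
where the minimum is over probability measures on $F$ and is attained at $e_F/\Capa(F)$.
\end{itemize}

\section{\texorpdfstring{Dimension four: the first two moments of $\Capa(X[0,n])$}{Dimension four: the first two moments of the capacity}}\label{sec:4}
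Here $d=4$. We need one lemma, on the lower tail of $S_k=\sum_{j=0}^{k-1}G(X_j)$.

\begin{lemma}\label{lem:tail}
For every $0<a<4/\pi^2$, there are $\delta>0$ and $C<\infty$ such that
\[
 \sum_{k=0}^n\PP[S_k\le a\log n]\le Cn^{1-\delta},\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
Since $a<4/\pi^2$, we can choose a small $\theta\in(0,1)$ and then $\lambda$ with
\[
 \frac{\pi^2\theta(\theta+2)}{16}<\lambda<\frac{\theta}{2a}.
\]
Let $f(x)=K+|x|^\theta$, and let $Pf(x)$ be the average of $f$ over the eight neighbours of $x$. The difference $Pf-f$ does not depend on $K$. By Taylor's formula and \eqref{eq:green}, as $|x|\to\infty$,
\[
 Pf(x)-f(x)\sim\frac{\theta(\theta+2)}{8}|x|^{\theta-2}\sim\frac{\pi^2\theta(\theta+2)}{16}\,G(x)|x|^\theta .
\]
So $Pf(x)-f(x)\le\lambda G(x)|x|^\theta$ outside a finite set. As $G>0$, we can fix $K\ge1$ so large that $Pf-f\le\lambda KG$ on this finite set. Then $Pf\le(1+\lambda G)f\le e^{\lambda G}f$ everywhere, which means that
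\[
 Z_k=f(X_k)e^{-\lambda S_k}
\]
is a supermartingale. In particular $\EE[Z_k]\le K$. Since $f(x)\ge(1+|x|)^\theta$, the Markov and Cauchy--Schwarz inequalities and \eqref{eq:moment} give
\[
 \PP[S_k\le a\log n]\le n^{\lambda a/2}\,\EE[e^{-\lambda S_k/2}]
 \le n^{\lambda a/2}\,\EE[Z_k]^{1/2}\,\EE[1/f(X_k)]^{1/2}\le Cn^{\lambda a/2}(1+k)^{-\theta/4}.
\]
Summing over $k$ proves the lemma with $\delta=\theta/4-\lambda a/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Write $F=X[0,n]$. It suffices to show that
\begin{equation}\label{eq:goal}
 \liminf_{n\to\infty}\frac{\log n}{n}\,\EE[\Capa(F)]\ \ge\ \frac{\pi^2}{8}\ \ge\ \limsup_{n\to\infty}\frac{\log n}{n}\,\EE[\Capa(F)^2]^{1/2},
\end{equation}
since the $L^2$ convergence then follows by expanding the square.

By the local limit theorem, $\EE[G(X_k)]=\sum_{j\ge k}\PP[X_j=0]\sim4/(\pi^2k)$. Jensen's inequality and \eqref{eq:var} with $\mu=\frac1{n+1}\sum_{i=0}^n\delta_{X_i}$ therefore give
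\[
 \frac1{\EE[\Capa(F)]}\le\frac1{(n+1)^2}\sum_{i,j=0}^n\EE[G(X_i-X_j)]\le\frac2{n+1}\sum_{k=0}^n\EE[G(X_k)]\sim\frac{8\log n}{\pi^2n}.
\]
This is the first inequality in \eqref{eq:goal}.

For the second, let $U(y)=\sum_{j=0}^nG(y-X_j)$. Summing \eqref{eq:last} over $x=X_0,\dots,X_n$ yields
\begin{equation}\label{eq:mass}
 \sum_{y\in F}U(y)e_F(y)=n+1.
\end{equation}
Fix $0<a<4/\pi^2$. Call a time $i\in\{0,\dots,n\}$ \emph{bad} if at least one of the sums
\[
 \sum_{j=1}^{i}G(X_j-X_i),\qquad\sum_{j=i}^{n-1}G(X_j-X_i)
\]
is at most $a\log n$. These sums have the laws of $S_i$ and $S_{n-i}$, so the number $N$ of bad times satisfies $\EE[N]\le Cn^{1-\delta}$ by Lemma~\ref{lem:tail}. If $i$ is not bad, then $U(X_i)\ge2a\log n-G(0)$. We use \eqref{eq:mass} for these sites $X_i$, and $e_F\le1$ for the at most $N$ other sites of $F$. For large $n$, this gives
\begin{equation}\label{eq:upper}
 \Capa(F)\le\frac{n+1}{2a\log n-G(0)}+N.
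\end{equation}
As $\EE[N^2]\le(n+1)\EE[N]\le Cn^{2-\delta}$, the upper limit in \eqref{eq:goal} is at most $1/(2a)$. Now let $a\uparrow4/\pi^2$.
\end{proof}

\begin{rem}
If one quotes the asymptotics of the mean, as in \cite{Chang}, then subadditivity of the capacity already implies the theorem. Cut the path into independent blocks, as in \cite{ASS4}, taking $m=\lceil(\log n)^3\rceil$ blocks of length $\ell=\lceil n/m\rceil$. Each block has capacity at most $\ell+1$, so
\[
 \EE[\Capa(X[0,n])^2]\le m^2\,\EE[\Capa(X[0,\ell])]^2+m(\ell+1)^2\sim\Big(\frac{\pi^2}{8}\frac{n}{\log n}\Big)^2.
\]
No cross term has to be estimated.
\end{rem}

\section{Dimension three: convergence of the minimal energies}\label{sec:3}
Here $d=3$. We begin with two lemmas on the Brownian path. For $k\ge1$, divide $[0,1]$ into $4^k$ closed intervals $I^k_i$ of length $4^{-k}$, and let $J^k_{ij}$ be the average of $g(M_s-M_t)$ over $(s,t)\in I^k_i\times I^k_j$.

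\begin{lemma}\label{lem:pieces}
There is a constant $L$ such that almost surely, for all large $k$ and all $i,j$,
\[
 \diam M(I^k_i)\le L\sqrt k\,2^{-k},\qquad J^k_{ij}\le L\sqrt k\,2^k.
\]
\end{lemma}

\begin{proof}
Since $J^k_{ij}\le(J^k_{ii}J^k_{jj})^{1/2}$, we only need to consider $i=j$. By scaling, $2^k\diam M(I^k_i)$ and $2^{-k}J^k_{ii}$ have the laws of
\[
 D=\diam M[0,1]\qquad\text{and}\qquad W=\int_0^1\!\!\int_0^1g(M_s-M_t)\,\dd s\,\dd t.
\]
By the reflection principle, $\EE[e^{cD^2}]<\infty$ for small $c>0$. Next, $W\le\int_0^1V_s\,\dd s$, where the variables $V_s=\int_s^{s+1}|M_t-M_s|^{-1}\dd t$ all have the same law. The equation of the Bessel process \cite[Proposition~3.3.21]{KS} says that $\beta_t=|M_t|-\int_0^t|M_u|^{-1}\dd u$ is a linear Brownian motion. Thus $V_0=|M_1|-\beta_1$ has a Gaussian tail, and Jensen's inequality gives $\EE[e^{cW^2}]\le\EE[e^{cV_0^2}]<\infty$ for small $c>0$. Hence the probability that some bound fails at level $k$ is at most $C4^ke^{-cL^2k}$. For large $L$ this is summable, and the Borel--Cantelli lemma applies.
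\end{proof}

Let $\Phi$ be the set of bounded probability densities on $[0,1]$. For $\varphi\in\Phi$, put
\[
 J(\varphi)=\int_0^1\!\!\int_0^1g(M_s-M_t)\varphi(s)\varphi(t)\,\dd s\,\dd t.
\]

\begin{lemma}\label{lem:dense}
Almost surely, $\inf_{\varphi\in\Phi}J(\varphi)=\Capa_{BM}(M[0,1])^{-1}$.
\end{lemma}

\begin{proof}
The inequality $\ge$ holds because $J(\varphi)$ is the energy of the image of $\varphi(t)\dd t$ under $M$. For the converse, fix a path as in Lemma~\ref{lem:pieces} and a probability measure $\mu$ on $M[0,1]$ with $\mathcal E(\mu)<\infty$. For each $k$, partition $M[0,1]$ into Borel sets $A^k_i\subset M(I^k_i)$, and let $\varphi_k\in\Phi$ equal $4^k\mu(A^k_i)$ in the interior of $I^k_i$. Then
\[
 J(\varphi_k)=\sum_{i,j}\mu(A^k_i)\mu(A^k_j)J^k_{ij}.
\]
Set $r_k=L\sqrt k\,2^{-k}$, and let $k$ be large. We always have $J^k_{ij}\le L^2k/r_k$. Moreover, if $x\in A^k_i$ and $y\in A^k_j$, then $|M_s-M_t|\ge|x-y|-2r_k$ on $I^k_i\times I^k_j$. Consequently,
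\begin{equation}\label{eq:split}
 J(\varphi_k)\le\iint_{|x-y|>4r_k}\frac{\mu(\dd x)\mu(\dd y)}{2\pi(|x-y|-2r_k)}+L^2kb_k,
 \qquad b_k=\iint_{|x-y|\le4r_k}\frac{\mu(\dd x)\mu(\dd y)}{r_k}.
\end{equation}
The integrand in the first term is at most $2g(x-y)$, so this term tends to $\mathcal E(\mu)$ by dominated convergence. Since $r_{k+1}\le r_k/\sqrt2$, we have $\sum_{k:\,4r_k\ge\rho}1/r_k\le C/\rho$ for all $\rho>0$. Hence $\sum_kb_k\le C\mathcal E(\mu)<\infty$. As the harmonic series diverges, this forces $\liminf_kkb_k=0$. So \eqref{eq:split} gives $\liminf_kJ(\varphi_k)\le\mathcal E(\mu)$, and it remains to take the infimum over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Donsker's theorem and Skorokhod's representation theorem, we can construct $M$ and, for each $n$, an $n$-step SRW $X^{(n)}$ on one probability space $\Omega$, in such a way that almost surely
\[
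 Y_n(t):=\sqrt{3/n}\,X^{(n)}_{\lfloor nt\rfloor}\longrightarrow M_t\qquad\text{uniformly in }t\in[0,1].
\]
For $z\in\sqrt{3/n}\,\ZZ^3$, put $g_n(z)=\frac{\sqrt n}{3\sqrt3}\,G(\sqrt{n/3}\,z)$. By \eqref{eq:var},
\begin{equation}\label{eq:Tn}
 T_n:=\frac{\sqrt n}{3\sqrt3\,\Capa(X^{(n)}[0,n])}=\min_\mu\iint g_n(x-y)\,\mu(\dd x)\mu(\dd y),
\end{equation}
where $\mu$ runs over the probability measures on $Y_n([0,1])$. Let $T=\Capa_{BM}(M[0,1])^{-1}$. Almost surely $0<T<\infty$, since $M[0,1]$ is bounded and $W<\infty$. It is therefore enough to prove that $T_n\to T$ in probability.

\emph{Lower bound.} Fix $\epsilon\in(0,1)$ and $R<\infty$. By \eqref{eq:green}, we have $g_n(z)\ge(1-\epsilon)g(z)$ unless $\sqrt{n/3}\,z$ belongs to a finite set depending only on $\epsilon$, and in that case $g_n(z)\ge c\sqrt n$. So $g_n\ge(1-\epsilon)(g\wedge R)$ for large $n$. Fix an outcome for which $Y_n\to M$, and let $\mu_n$ be a minimizer in \eqref{eq:Tn}. By compactness, there is a subsequence along which $T_n$ tends to its lower limit and $\mu_n$ converges weakly to a probability measure $\mu$ on $M[0,1]$. As $g\wedge R$ is bounded and continuous,
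\[
 \liminf_{n\to\infty}T_n\ge(1-\epsilon)\iint(g(x-y)\wedge R)\,\mu(\dd x)\mu(\dd y).
\]
Letting $R\uparrow\infty$ and $\epsilon\downarrow0$, we get $\liminf_nT_n\ge\mathcal E(\mu)\ge T$.

\emph{Upper bound.} Let $h_n(s,t)=g_n(Y_n(s)-Y_n(t))$ and $h(s,t)=g(M_s-M_t)$. For $s\ne t$ we have $M_s\ne M_t$ almost surely, so \eqref{eq:green} shows that $h_n\to h$ almost everywhere on $\Omega\times[0,1]^2$. By \eqref{eq:green} and \eqref{eq:moment},
\[
 \EE[h_n(s,t)^{3/2}]\le Cn^{3/4}\big(1+\big|\lfloor ns\rfloor-\lfloor nt\rfloor\big|\big)^{-3/4}\le C|s-t|^{-3/4}.
\]
Thus $(h_n)$ is bounded in $L^{3/2}(\Omega\times[0,1]^2)$, hence uniformly integrable, and $\eta_n:=\iint|h_n-h|\,\dd s\,\dd t$ tends to $0$ in $L^1(\Omega)$. Taking for $\mu$ in \eqref{eq:Tn} the image of $\varphi(t)\dd t$ under $Y_n$, we obtain
\[
 T_n\le J(\varphi)+\|\varphi\|_\infty^2\,\eta_n\qquad\text{simultaneously for all }\varphi\in\Phi.
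\]
Every subsequence has a further subsequence along which $\eta_n\to0$ almost surely. Along the latter, Lemma~\ref{lem:dense} gives $\limsup T_n\le\inf_{\varphi}J(\varphi)=T$ almost surely. Together with the lower bound, this proves that $T_n\to T$ in probability.
\end{proof}

\end{document}
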